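\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[normalem]{ulem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\la}{\lambda}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lsec}{\lambda_{\mathrm{max2}}}
\newcommand{\hz}{\widehat{\zeta}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

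\title[A short proof of multi-bubble rigidity]{A short proof of rigidity in
multi-bubble dynamics\\ for the non-radial energy-critical heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Merle studied the global solutions of the energy-critical heat equation
in dimensions $N\geq7$ which, along a sequence of times, approach a sum of
$J\geq2$ ground states with bounded scales and distinct limiting centers. They
identified three rigid scenarios, with concentration rates $t^{-2/(N-6)}$,
$t^{-1/(N-4)}$, and $t^{-1/(N-3)}$.

We give a short, self-contained proof of their two classification theorems, with
the same hypotheses and conclusions. The solution is decomposed around the plain
sum of bubbles, and the bootstrap is run on a single number, the time integral
of the interaction. The proof needs no modified profile, no analysis of unstable
modes, and no lower bound on the dissipation.
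\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the \emph{energy-critical nonlinear heat equation}
\begin{equation}
\partial_tu=\Delta u+f(u),\qquad f(u)=|u|^{\frac4{N-2}}u,\qquad
(t,x)\in[0,\infty)\times\R^N,\tag{NLH}\label{NLH}
\end{equation}
for real-valued $u$ and $N\geq7$. Its Cauchy problem is locally well-posed in
$\dot H^1=\dot H^1(\R^N)$ \cite{Weissler,BC,CMR}. The \emph{energy}
$E[u]=\int(\frac12|\nabla u|^2-\frac{N-2}{2N}|u|^{\frac{2N}{N-2}})$ is
dissipated according to
\begin{equation}
\frac{d}{dt}E[u(t)]=-\|\partial_tu(t)\|_{L^2}^2.\label{energy}
\end{equation}
Both the equation and the energy are invariant under scaling and translation.
These symmetries produce a family of stationary solutions, the \emph{bubbles},
out of the \emph{ground state} $W=W_{1,0}$:
\begin{equation}
W_{\la,z}(x)=\la^{D}\Big(\la^2+\frac{|x-z|^2}{N(N-2)}\Big)^{-D},
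\qquad D\coloneqq\frac{N-2}2.\label{bubble}
\end{equation}

Collot, Merle, and Rapha\"el \cite{CMR} described the flow near one bubble.
Towers of concentric bubbles were built by del Pino, Musso, and Wei \cite{dPMW},
and Kim and Merle \cite{KMrad} classified all radial $\dot H^1$-bounded
solutions. Radial results in lower dimensions are due to T.~Kim \cite{TKim} and
to Jeong and T.~Kim \cite{JK}. For the five-dimensional wave equation, the
rigidity of multi-bubbles with distinct centers is studied by Jendrej, Zhang,
and Zhao \cite{JZZ}. Our concern is the non-radial classification of Kim and
Merle \cite{KM}, whose setting is the following.

\begin{assumption}[Sequential non-colliding bubbling]\label{ass}
Fix $J\geq2$, signs $\iota_1,\dots,\iota_J\in\{\pm1\}$, and distinct points
$z_1^*,\dots,z_J^*\in\R^N$. The function $u$ is a global $\dot H^1$-solution of
\eqref{NLH}, and there are times $t_n\to+\infty$, bounded scales $\la_{i,n}>0$,
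and centers $z_{i,n}\to z_i^*$ such that
\[
\Big\|u(t_n)-\sum_{i=1}^J\iota_iW_{\la_{i,n},z_{i,n}}\Big\|_{\dot H^1}\to0,
\qquad
\frac{\la_{i,n}}{\la_{j,n}}+\frac{\la_{j,n}}{\la_{i,n}}
+\frac{|z_{i,n}-z_{j,n}|^2}{\la_{i,n}\la_{j,n}}\to\infty\quad(i\neq j).
\]
\end{assumption}

Write $\lmax$ and $\lsec$ for the largest and the second largest scale. As the
scales are bounded and the $z_i^*$ are distinct, the last condition amounts to
$\la_{\mathrm{max2},n}\to0$.

When all scales are small, the parameters formally obey
\begin{equation}
\la_{i,t}=\la_i^{D-1}(A[\vec z]\vec\la^D)_i,\qquad
z_{i,t}=\frac{\kappa_1}{\kappa_0}v_i(\vec\la^D,\vec z).\label{formal}
\end{equation}
Here $\vec\la^D=(\la_1^D,\dots,\la_J^D)$, the positive constants
$\kappa_0,\kappa_1,\kappa_\infty$ are given in \eqref{kappa}, and
\[
A_{ij}[\vec z]\coloneqq\mathbf 1_{i\neq j}
\frac{\kappa_0\kappa_\infty\iota_i\iota_j}{|z_i-z_j|^{N-2}},\qquad
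v_i(\vec c,\vec z)\coloneqq\sum_{j\neq i}A_{ij}[\vec z]c_ic_j
\frac{z_j-z_i}{|z_j-z_i|^2}.
\]

\subsection{Main results}

The two theorems below are \cite[Theorems 1.5 and 1.7]{KM}; what is new here is
their proof. The first one holds for every configuration of signs and points.

\begin{thm}[Kim--Merle]\label{thmA}
Let $N\geq7$ and let $u$ satisfy Assumption~\ref{ass}. Suppose that
$\la_{\mathrm{max2},n}/\la_{\max,n}\to0$ along a subsequence.
\begin{itemize}
\item (Continuous-in-time resolution) For some continuous $\vec\la(t)$ and
$\vec z(t)$,
\begin{equation}
\Big\|u(t)-\sum_{i=1}^J\iota_iW_{\la_i(t),z_i(t)}\Big\|_{\dot H^1}
+|\vec z(t)-\vec z^*|\to0\qquad\text{as }t\to+\infty.\label{resolution}
\end{equation}
\item (Signs) For some index $i_0$, every $i\neq i_0$ has
$\iota_i=-\iota_{i_0}$.
\item (Scales) $\la_{i_0}(t)$ has a limit $\la^*\in(0,\infty)$, and for
$i\neq i_0$,
\begin{equation}
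\la_i(t)=(1+o(1))\Big(\frac{N-6}2\kappa_0W_{\la^*,z_{i_0}^*}(z_i^*)\,t
\Big)^{-\frac2{N-6}}.\label{rateA}
\end{equation}
\end{itemize}
\end{thm}

In the remaining case, the outcome depends on $A^*\coloneqq A[\vec z^*]$.

\begin{defn}[Degeneracy]
The configuration $\{(\iota_i,z_i^*)\}_{i=1}^J$ is \emph{degenerate} if
$A^*\vec c=0$ for some nonzero $\vec c\in[0,\infty)^J$. It is \emph{totally
non-degenerate} if none of its sub-configurations with at least two points,
itself included, is degenerate. It is \emph{minimally degenerate} if it is the
only degenerate one among them.
\end{defn}

For a minimally degenerate configuration, $\ker A^*\cap[0,\infty)^J$ contains
exactly one unit vector $\vec\fc$, and its entries are positive
(Lemma~\ref{lem:zeros}). We then put $v_i^*\coloneqq v_i(\vec\fc,\vec z^*)$ and
$\vec v^*\coloneqq(v_1^*,\dots,v_J^*)$.

\begin{thm}[Kim--Merle]\label{thmB}
Let $N\geq7$ and let $u$ satisfy Assumption~\ref{ass}. Suppose that
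$\liminf_n\la_{\mathrm{max2},n}/\la_{\max,n}>0$.
\begin{itemize}
\item (Totally non-degenerate configurations) The resolution \eqref{resolution}
holds with $\la_i(t)\simeq t^{-1/(N-4)}$ for all $i$. The set
\begin{equation}
\Big\{\vec\mu\in(0,\infty)^J:(A^*\vec\mu^D)_i+\frac1{(N-4)\mu_i^{D-2}}=0
\text{ for all }i\Big\}\label{limitset}
\end{equation}
is non-empty, and $t^{1/(N-4)}\vec\la(t)$ converges to one of its connected
components.
\item (Minimally degenerate configurations with $\vec v^*\neq0$) The resolution
\eqref{resolution} holds with
\begin{equation}
\la_i(t)=(\fc_i^{1/D}+o(1))\big((N-3)Bt\big)^{-\frac1{N-3}},\qquad
B\coloneqq\Big(\frac{4D\kappa_1|\vec v^*|^2}{\kappa_0\sum_j\fc_j^{2/D}}
\Big)^{\frac12}.\label{rateC}
\end{equation}
\end{itemize}
\end{thm}

\begin{rem}[Comparison with the original proof]
In \cite{KM}, a modified multi-bubble profile is constructed by
Lyapunov--Schmidt reduction, so that the dissipation dominates both the
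remainder and the forces between bubbles. These forces are then bounded from
below in each scenario. The $\dot H^1$-norm of the remainder is recovered from an
expansion of the energy, the coercivity of its Hessian, and a control of the
unstable modes. We use none of these steps. On the finite-dimensional side, one
monotone quantity replaces the two-phase proof of Theorem~\ref{thmA}, and polar
coordinates treat both items of Theorem~\ref{thmB} at once, without propagating
any bound on $|A^*\vec\la^D|/|\vec\la^D|$. The complementary results of \cite{KM}
(examples, and the exclusion of finite-time blow-up) are not discussed here.
\end{rem}

\begin{rem}[Borrowed ideas]
Controlling the remainder in $L^2_t\dot H^2$ by the dissipation, and correcting
the modulation parameters so that it enters quadratically, are ideas of
\cite{CMR,KMrad,KM}. The quantities $\lan\vec\la^D,A\vec\la^D\ran$ and
$\lan\vec\fc,\vec\la^{2-D}\ran$, and a signed sum of the $\sqrt{\la_i}$, appear
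in \cite{KM}. So does the use of Theorem~\ref{thmA} to compare $\lsec$ with
$\lmax$, and our final integrations in Section~\ref{sec:rates} follow that paper.
Plain sums of bubbles are used for radial problems in \cite{TKim}, where the
scaling direction is also normalized to have a tail independent of the scale.
Lemmas~\ref{lem:decomp} and~\ref{lem:coer} are proved by standard arguments;
compare \cite{BaCo} and \cite{dPFM}. Polar coordinates are a classical tool for
gradient flows (see \cite{KMP}), as is the combination of a Lyapunov function
with Sard's theorem for asymptotically autonomous systems (see
\cite{MST,Benaim}).
\end{rem}

\subsection{Notation}

\begin{itemize}
\item We have $D\geq\frac52$ and $N=2D+2$. The exponent of $f$ is
$p=1+\frac2D\in(1,2)$, so $f'$ is subadditive and $(p-1)$-H\"older continuous.
\item With $\Lambda W=DW+x\cdot\nabla W$, we set
\begin{equation}
\kappa_0=\frac{D\int W^p}{\|\Lambda W\|_{L^2}^2},\qquad
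\kappa_1=\frac{2D\int W^p}{\|\partial_1W\|_{L^2}^2},\qquad
\kappa_\infty=(N(N-2))^D,\qquad \kappa=\frac{\kappa_1}{\kappa_0}.\label{kappa}
\end{equation}
\item $\lan\cdot,\cdot\ran$ is the inner product of $L^2$ or of a Euclidean
space, and $\lan g,h\ran_{\dot H^1}=\int\nabla g\cdot\nabla h$. The space
$\dot H^2\subset L^{\frac{2N}{N-4}}$ is normed by $\|\Delta g\|_{L^2}$. Rellich's
inequality reads $\||x-z|^{-2}g\|_{L^2}\lesssim\|g\|_{\dot H^2}$.
\item We fix $K\geq4\sup_n\la_{\max,n}$ and
$d=\frac1{10}\min_{i\neq j}|z_i^*-z_j^*|$. Constants in $\lesssim$, $\simeq$, and
$\cO$ may depend on $N$, $K$, and the configuration. The symbol $o(1)$ refers to
$t\to+\infty$, and $o_n(1)$ to $n\to\infty$, uniformly on the time interval under
consideration.
\end{itemize}
Apart from textbook analysis, we rely on two published facts.
\begin{itemize}
\item (Regularity, \cite[Section 2]{CMR}) A global $\dot H^1$-solution lies in
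$C^1((0,\infty);\dot H^1)\cap C((0,\infty);\dot H^2)$. In particular
$\partial_tu\in C((0,\infty);L^2)$, and \eqref{energy} holds for $t>0$.
\item (Non-degeneracy of $W$, \cite{Rey,BE}) The kernel of $\Delta+f'(W)$ in
$\dot H^1$ is spanned by $\Lambda W,\partial_1W,\dots,\partial_NW$.
\end{itemize}

\subsection{Strategy of the proof and organization of the paper}

All errors are measured by the dissipation and by one monomial in the scales:
\[
\cD\coloneqq\|\partial_tu\|_{L^2},\qquad
\cE\coloneqq\lsec^{D-\frac32}\lmax^{D+\frac32}.
\]
Since $E[u(t_n)]$ is bounded, \eqref{energy} gives
\begin{equation}
\int_{t_n}^\infty\cD^2dt=o_n(1).\label{diss}
\end{equation}
This is our only use of the energy.

\smallskip
\textbf{\emph{Step 1.}} \emph{Modulation around the plain sum}
(Sections~\ref{sec:inter}--\ref{sec:mod}). We write
$u=\sum_i\iota_iW_{\la_i,z_i}+g$ and show
$\|g\|_{\dot H^2}^2\lesssim\cD^2+\cE$. The equations for the corrected
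$\log\la_i$ and $z_i$ hold up to $\cO(\cD^2+\cE)$. This accuracy suffices even in
the degenerate scenario.

\smallskip
\textbf{\emph{Step 2.}} \emph{Reduction to the integrability of $\cE$}
(Section~\ref{sec:boot}). The orthogonality conditions alone give
$\|\partial_tg\|_{L^2}\lesssim\cD$. Hence the derivative of $\|g\|_{\dot H^1}^2$
is $\cO(\cD^2+\cD\cE^{1/2})$, and so is that of $(\la_i\la_j)^D$. By
\eqref{diss}, both quantities remain $o_n(1)$ as long as
$\int_{t_n}^t\cE\leq\delta$. It is then enough to improve this bound to $o_n(1)$,
which is a problem about ordinary differential equations.

\smallskip
\textbf{\emph{Step 3.}} \emph{One dominant scale} (Section~\ref{sec:A}). If the
largest bubble is positive, then $\sum_i\iota_i\sqrt{\la_i}$, summed over
\emph{all} bubbles, grows at a rate $\gtrsim\cE$ and can vary only by $o_n(1)$.

\smallskip
\textbf{\emph{Step 4.}} \emph{Comparable scales} (Section~\ref{sec:B}). The first
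equation of \eqref{formal} is the gradient flow of a homogeneous function. In
polar coordinates, its angular part is again a gradient flow. This yields the
Lyapunov function that closes the bootstrap, and a limiting value $\gamma\leq0$
of the angular potential. The two items of Theorem~\ref{thmB} correspond to
$\gamma<0$ and $\gamma=0$.

\section{Interaction between bubbles}\label{sec:inter}

Time plays no role in this section. Let $P=(P_1,\dots,P_J)$, where
$P_i=(\la_i,z_i)=(z_i^0,z_i^1,\dots,z_i^N)$, and assume throughout that
\[
\lmax\leq2K,\qquad|\vec z-\vec z^*|\leq2d.
\]
For $0\leq a\leq N$, we write
\begin{gather*}
W_i=\iota_iW_{\la_i,z_i},\qquad\cW=\cW(P)=\sum_iW_i,\qquad U_i=\cW-W_i,\\
V_i=f'(W_i),\qquad Z_{a,i}=\la_i\partial_{z_i^a}W_i,\qquad
\Psi=f(\cW)-\sum_if(W_i).
\end{gather*}
Then $(\Delta+V_i)Z_{a,i}=0$. In terms of $\rho_i=\la_i+|x-z_i|$ and
$q_i=\la_i\rho_i^{-2}$, formula \eqref{bubble} gives
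\[
|W_i|\simeq q_i^D,\qquad V_i\simeq q_i^2,\qquad|Z_{a,i}|\lesssim q_i^D.
\]

Three elementary observations will do all the work. First, for $i\neq j$,
\begin{equation}
\la_i^\alpha\la_j^\beta\lesssim\cE\qquad\text{if }\alpha,\beta\geq D-\tfrac32
\text{ and }\alpha+\beta\geq2D.\label{monomial}
\end{equation}
Second, $q_k\leq\la_k|x-z_k|^{-2}$ and the centers are separated, so
\begin{equation}
\Big\|\prod_kq_k^{\alpha_k}\Big\|_{L^s}\lesssim\prod_k\la_k^{\alpha_k}
\qquad\text{if }0\leq2\alpha_k<\frac Ns<2\sum_l\alpha_l\text{ for all }k.
\label{product}
\end{equation}
Third, the balls $B_i=B(z_i,d)$ are disjoint, and
\begin{equation}
q_i\lesssim\la_i(1+|x|)^{-2}\ \text{ outside }B_i,\qquad
\int q_i^{D+2}|x-z_i|^l\lesssim\la_i^{D+l}\ \text{ for }l=0,1.\label{tails}
\end{equation}

\begin{lem}[Error terms]\label{lem:errors}
For $i\neq j$ and $g\in\dot H^2$, we have
\begin{gather}
\int q_i^{D+2}q_j^D\lesssim(\la_i\la_j)^D,\qquad
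\|\Psi\|_{L^2}^2\lesssim\cE,\label{size}\\
\int q_i^D|\Psi-V_iU_i|\lesssim\la_i^2\cE,\label{err1}\\
\int q_i^D|f(\cW+g)-f(\cW)-V_ig|\lesssim\la_i^2(\|g\|_{\dot H^2}^2+\cE).
\label{err2}
\end{gather}
\end{lem}

\begin{proof}
At each point $x$, let $q_{(1)}\geq q_{(2)}$ be the two largest of the $q_k$.
By \eqref{tails}, $q_{(2)}\lesssim\lmax$. Comparing $f(\cW)$ with the value of
$f$ at the bubble corresponding to $q_{(1)}$, we find
\begin{equation}
|\Psi|\lesssim q_{(1)}^2q_{(2)}^D.\label{Psi}
\end{equation}

\uline{Proof of \mbox{\eqref{size}}}. For the first bound, apply \eqref{tails}
inside and outside $B_i$. For the second, \eqref{Psi} and $D\geq2$ give
$\Psi^2\lesssim\sum_{i\neq j}(q_iq_j)^{D+2}$. Each $x$ lies outside $B_i$ or
outside $B_j$, so
$(q_iq_j)^{D+2}\lesssim(\la_iq_j)^{D+2}+(\la_jq_i)^{D+2}$. The integral of this
is $\lesssim(\la_i\la_j)^D\lesssim\cE$.

\uline{Proof of \mbox{\eqref{err1}}}. Given $x$, let $j$ maximize $q_j$ among the
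indices other than $i$. Then
\[
|\Psi-V_iU_i|\lesssim q_j^Dq_{(2)}^2.
\]
Indeed, if $q_i\geq q_j$, then $q_{(2)}=q_j$ and we use
$|f(W_i+U_i)-f(W_i)-V_iU_i|\lesssim|U_i|^p$. If $q_i<q_j$, then $q_{(1)}=q_j$ and
$q_i\leq q_{(2)}$, and we bound $\Psi$ and $V_iU_i$ separately. Moreover,
$q_{(2)}^2\lesssim\lmax^{3/2}\sum_{k\neq j}q_k^{1/2}$. Since $2D+1<N$, we may
apply \eqref{product} with $s=1$, even when $k=i$. It bounds the integral in
\eqref{err1} by
\[
\lmax^{3/2}\sum_{j\neq i}\sum_{k\neq j}\la_i^D\la_j^D\la_k^{1/2}
\lesssim\la_i^2\lmax^{3/2}\sum_{j}\sum_{l\neq j}\la_l^{D-3/2}\la_j^D
\lesssim\la_i^2\cE.
\]

\uline{Proof of \mbox{\eqref{err2}}}. For real $a$ and $b$,
\[
|a|\,|f'(a+b)-f'(a)|\lesssim\min\{|a|^{p-1}|b|,|a||b|^{p-1}\},
\]
by the mean value theorem if $|b|\leq|a|/2$ and by H\"older continuity otherwise.
The right side is nondecreasing and subadditive in $|b|$. Take $a=W_i$ and
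$b=U_i+sg$, and integrate over $s\in[0,1]$. The integrand of \eqref{err2} is then
bounded by a multiple of
\[
q_i^2g^2+|g|\sum_{j\neq i}\min\{q_i^2q_j^D,q_i^Dq_j^2\}
\leq\frac{\la_i^2g^2}{|x-z_i|^4}
+|g|\sum_{j\neq i}q_i^{\frac{2D+5}4}q_j^{\frac{2D+3}4},
\]
where we used $2\leq\frac{2D+5}4\leq D$. Rellich's inequality handles the first
term. For the second, use \eqref{product} with $s=\frac{2N}{N+4}$, that is,
$\frac Ns=D+3$. Its integral is
$\lesssim\la_i^2\sum_{j\neq i}(\la_i^{D-3/2}\la_j^{D+3/2})^{1/2}\|g\|_{\dot H^2}
\lesssim\la_i^2\cE^{1/2}\|g\|_{\dot H^2}$.
\end{proof}

\begin{lem}[Leading terms]\label{lem:force}
Let $u=\cW+g$ with $g\in\dot H^1\cap\dot H^2$. Up to an error
$\cO(\la_i^2(\|g\|_{\dot H^2}^2+\cE))$, we have
\[
\lan Z_{a,i},\Delta u+f(u)\ran=\iota_i\la_i^D\Big(\int W^p\Big)\times
\begin{cases}
D\,U_i(z_i)&\text{if }a=0,\\
\la_i\,\partial_aU_i(z_i)&\text{if }1\leq a\leq N.
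\end{cases}
\]
\end{lem}

\begin{proof}
We decompose
\[
\Delta u+f(u)=V_iU_i+(\Delta+V_i)g+(\Psi-V_iU_i)+\big(f(\cW+g)-f(\cW)-V_ig\big).
\]
The second term is orthogonal to $Z_{a,i}\in H^1$, and the last two are covered
by Lemma~\ref{lem:errors}. It remains to compute $\lan V_iZ_{a,i},W_j\ran$ for
$j\neq i$, where $V_iZ_{a,i}=\la_i\partial_{z_i^a}f(W_i)$. For $a=0$ this is
$\int\psi h$ with $\psi=\la_i\partial_{\la_i}f(W_i)$ and $h=W_j$. For $a\geq1$,
after an integration by parts, it is $\la_i\int\psi h$ with $\psi=f(W_i)$ and
$h=\partial_aW_j$. As $\int f(W_i)=\iota_i\la_i^D\int W^p$, it suffices to prove
\[
\Big|\int\psi\,(h-h(z_i))\Big|\lesssim\la_i^2\cE.
\]
In both cases $\psi$ is radial about $z_i$ and $|\psi|\lesssim q_i^{D+2}$. Since
$|h|\lesssim\la_j^D(1+|x-z_j|^{1-N})$, the exterior of $B_i$ contributes
$\cO(\la_i^{D+2}\la_j^D)$ by \eqref{tails}. In $B_i$ we have
$|\Delta h|\lesssim\la_j^{D+2}$, so the mean of $h-h(z_i)$ over the sphere
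$|x-z_i|=s\leq d$ is $\cO(\la_j^{D+2}s^2)=\cO(\la_j^{D+2}s)$. Hence $B_i$
contributes $\cO(\la_i^{D+1}\la_j^{D+2})$. Both contributions are
$\cO(\la_i^2\cE)$ by \eqref{monomial}.
\end{proof}

\section{Modulation around pure multi-bubbles}\label{sec:mod}

\subsection{Decomposition and coercivity}

We say that $w\in\dot H^1$ is \emph{$\epsilon$-close} to $P$ if
\[
\lmax<K,\qquad|\vec z-\vec z^*|<d,\qquad\|w-\cW(P)\|_{\dot H^1}+\lsec<\epsilon.
\]
On $g=w-\cW(P)$ we impose the orthogonality conditions
\begin{equation}
\lan g,Z_{a,i}\ran_{\dot H^1}=\lan g,V_iZ_{a,i}\ran=0\qquad\text{for all }a,i.
\label{orth}
\end{equation}

\begin{lem}[Decomposition]\label{lem:decomp}
Let $\epsilon_0>0$ be small, and let $w$ be $\epsilon_0$-close to $P'$. There is
a parameter $P$, of class $C^1$ in $w$ for fixed $P'$, for which \eqref{orth}
holds and
\begin{equation}
\|g\|_{\dot H^1}+\sum_i\frac{|P_i-P_i'|}{\la_i'}\lesssim\|w-\cW(P')\|_{\dot H^1}.
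\label{lip}
\end{equation}
If $w$ is $\epsilon_0$-close to a parameter $P''$ for which \eqref{orth} holds,
then $P''=P$.
\end{lem}

\begin{proof}
Let $F_{a,i}=\lan w-\cW(P),Z_{a,i}\ran_{\dot H^1}$. By parity and \eqref{size},
there are constants $\Gamma_a>0$ such that
\begin{equation}
\la_j\partial_{z_j^c}F_{a,i}=-\Gamma_a\mathbf 1_{(a,i)=(c,j)}
+\cO\big(\mathbf 1_{i\neq j}(\la_i\la_j)^D+\mathbf 1_{i=j}\|g\|_{\dot H^1}\big).
\label{jacobian}
\end{equation}
Use the coordinates $b_i=(P_i-P_i')/\la_i'$ on the ball $|b|\leq\eta_0$. There
the Jacobian of $F$ is a fixed invertible diagonal matrix $-\Gamma$ up to
$\cO(\eta_0+\epsilon_0)$, and $|F(0)|\lesssim\|w-\cW(P')\|_{\dot H^1}$. For
$\epsilon_0\ll\eta_0\ll1$, the map $b\mapsto b+\Gamma^{-1}F(b)$ is a contraction
of the ball. Thus $F$ has exactly one zero in it. This zero satisfies
\eqref{lip}, and it is $C^1$ in $w$ by the implicit function theorem.

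It remains to see that $P''$ lies in the ball once $\epsilon_0$ is small.
Consider sequences of parameters $P'$, $P''$ along which $\epsilon_0\to0$, so
that $\|\cW'-\cW''\|_{\dot H^1}\to0$. After extraction, $\la_i'\to0$ for all $i$
with at most one exception. For these $i$, \eqref{size} gives
\[
\tfrac12\|W_i'-W_i''\|_{\dot H^1}^2=\lan W_i',W_i'-W_i''\ran_{\dot H^1}
=\lan W_i',\cW'-\cW''\ran_{\dot H^1}+\cO((\la_i')^D)\to0.
\]
By subtraction, the same limit holds for the exceptional index. Finally,
$W_{\la,z}\to W$ in $\dot H^1$ forces $(\la,z)\to(1,0)$, because the
parametrization is injective and $W_{\la,z}\rightharpoonup0$ as
$|\log\la|+|z|\to\infty$. Hence $|P_i''-P_i'|/\la_i'\to0$ for all $i$.
\end{proof}

From here on, $u$ satisfies Assumption~\ref{ass}, and $\epsilon_0$ is fixed so
small that Lemmas~\ref{lem:decomp}--\ref{lem:rough} and
Proposition~\ref{prop:mod} hold. Let $\cT$ be the set of times $t>0$ at which
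$u(t)$ is $\epsilon_0$-close to a parameter $P(t)$ for which
$g(t)=u(t)-\cW(P(t))$ satisfies \eqref{orth}. By Lemma~\ref{lem:decomp}, $P(t)$
is unique, $\cT$ is open, and $P\in C^1(\cT)$. Moreover $t_n\in\cT$ for large
$n$, and
\begin{equation}
\|g(t_n)\|_{\dot H^1}+\lsec(t_n)+|\vec z(t_n)-\vec z^*|\to0,\qquad
\la_i(t_n)/\la_{i,n}\to1.\label{initial}
\end{equation}

\begin{lem}[$\dot H^2$-bound]\label{lem:coer}
On $\cT$, we have $\|g\|_{\dot H^2}^2\lesssim\cD^2+\cE$.
\end{lem}

\begin{proof}
The equation reads $\partial_tu=(\Delta+f'(\cW))g+\Psi+\cO(|g|^p)$, and
$\||g|^p\|_{L^2}\lesssim\epsilon_0^{p-1}\|g\|_{\dot H^2}$ by the H\"older and
Sobolev inequalities. In view of \eqref{size}, it is enough to show that
$\|g\|_{\dot H^2}\lesssim\|(\Delta+f'(\cW))g\|_{L^2}$ whenever \eqref{orth} holds
and $\lsec$ is small.

If this fails, there is a sequence of pairs $(P,g)$ satisfying \eqref{orth} with
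$\lsec\to0$, $\|g\|_{\dot H^2}=1$, and $\|(\Delta+f'(\cW))g\|_{L^2}\to0$. Fix $i$
and set $\tilde g(y)=\la_i^{D-1}g(z_i+\la_iy)$, which has norm one in $\dot H^2$.
After extraction, the scales converge and $\tilde g\rightharpoonup g_\infty$ in
$\dot H^2$, strongly in $L^2_{\mathrm{loc}}$. We have
\[
\la_i^2|f'(\cW)-V_i|(z_i+\la_iy)\leq\la_i^2\sum_{j\neq i}V_j(z_i+\la_iy)
\lesssim\sum_{j\neq i}\frac{\la_i^2\la_j}{|z_i-z_j+\la_iy|^3}.
\]
The right side tends to zero in $L^2_{\mathrm{loc}}$. This is clear if
$\la_i\to0$; otherwise $\la_j\to0$ for $j\neq i$, and we use $N>6$. Hence
$(\Delta+f'(W))g_\infty=0$. As $f'(W)\in L^{N/3}$, we get
$\Delta g_\infty\in L^{\frac{2N}{N+2}}$, and so $g_\infty\in\dot H^1$. Thus
$g_\infty$ is a combination of $\Lambda W$ and the $\partial_aW$. The limit of
\eqref{orth} now gives $\int f'(W)g_\infty^2=0$, that is, $g_\infty=0$.

Since $f'(W)=o(|y|^{-2})$ at infinity, Rellich's inequality and the local
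convergence yield $\|V_ig\|_{L^2}=\|f'(W)\tilde g\|_{L^2}\to0$. This holds for
each $i$, and $0\leq f'(\cW)\leq\sum_iV_i$. Therefore $\|\Delta g\|_{L^2}\to0$,
which is absurd.
\end{proof}

\subsection{Modulation estimates}

\begin{lem}[Rough modulation estimates]\label{lem:rough}
Let $Q\coloneqq\|g\|_{\dot H^1}^2+\sum_{i\neq j}(\la_i\la_j)^D$. On $\cT$, we
have
\begin{equation}
|P_t|\lesssim\cD\qquad\text{and}\qquad|Q_t|\lesssim\cD^2+\cD\cE^{1/2}.
\label{rough}
\end{equation}
\end{lem}

\begin{proof}
Differentiate $F_{a,i}=0$ in time and multiply by $\la_i$. By \eqref{jacobian},
\[
\Gamma_a(z_i^a)_t=\la_i\lan\partial_tu,V_iZ_{a,i}\ran
+\cO\Big(\sum_{j\neq i}\la_i^{D+1}\la_j^{D-1}+\|g\|_{\dot H^1}\Big)|P_t|
=\cO(\cD+\epsilon_0|P_t|).
\]
This proves the first bound. The norms $\|\partial_{z_i^a}W_i\|_{L^2}$ are finite
and independent of $P$, so $\|\partial_tg\|_{L^2}\lesssim\cD$ as well.
Consequently
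\[
|Q_t|\lesssim|\lan\Delta g,\partial_tg\ran|+\cD\sum_{i\neq j}(\la_i\la_j)^{D-1}
\lesssim\cD(\|g\|_{\dot H^2}+\cE^{1/2})
\]
by \eqref{monomial}, and Lemma~\ref{lem:coer} gives the second bound.
\end{proof}

\begin{prop}[Refined modulation estimates]\label{prop:mod}
There are $C^1$ functions $\zeta_i$ and $\xi_i$ on $\cT$ such that
\begin{gather}
|\zeta_i-\la_i|+|\xi_i-z_i|\lesssim\la_i(\|g\|_{\dot H^1}+\lsec^{1/2}),
\label{corr}\\
\frac{\zeta_{i,t}}{\zeta_i}=\kappa_0\iota_i\zeta_i^{D-2}U_i(z_i)+e_i,\qquad
|e_i|\lesssim\cD^2+\cE,\label{modzeta}\\
\xi_{i,t}=\frac{\kappa_1}{2D}\iota_i\la_i^D\nabla U_i(z_i)
+\cO\big(\la_i(\cD^2+\cE)\big).\label{modxi}
\end{gather}
\end{prop}

\begin{proof}
Fix $i$. Let $\phi_a=\la_i^{-l}Z_{a,i}$, where $l=D$ if $a=0$ and $l=1$ if
$a\geq1$. Because $N\geq7$, $\phi_a$ is a $C^1$ function of time with values in
$L^{\frac{2N}{N+2}}$. We define
\[
\zeta_i^{2-D}\coloneqq\la_i^{2-D}
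-\frac{(D-2)\lan\phi_0,u-W_i\ran}{\|\Lambda W\|_{L^2}^2},\qquad
\xi_i^a\coloneqq z_i^a+\frac{\lan\phi_a,u-W_i\ran}{\|\partial_1W\|_{L^2}^2}
\quad(a\geq1).
\]
Note that the corrections involve $u-W_i=U_i+g$, and not $g$ alone.

\uline{Proof of \mbox{\eqref{corr}}}. We have
$\|q_i^D\|_{L^{2N/(N+2)}}\simeq\la_i^2$. Together with \eqref{product}, this
gives
\[
|\lan Z_{a,i},U_i+g\ran|\lesssim\sum_{j\neq i}(\la_i\la_j)^D
+\la_i^2\|g\|_{\dot H^1}\lesssim\la_i^2(\lsec^{1/2}+\|g\|_{\dot H^1}).
\]
Thus $\zeta_i$ is well defined and \eqref{corr} holds.

\uline{Proof of \mbox{\eqref{modzeta}} and \mbox{\eqref{modxi}}}. We start from
the identity
\begin{equation}
\lan\phi_a,\partial_tW_i\ran+\frac d{dt}\lan\phi_a,u-W_i\ran
=\lan\phi_a,\Delta u+f(u)\ran+\lan\partial_t\phi_a,U_i+g\ran.\label{identity}
\end{equation}
By parity, its left side equals
$\|\Lambda W\|_{L^2}^2\zeta_i^{1-D}\zeta_{i,t}$ if $a=0$, and
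$\|\partial_1W\|_{L^2}^2(\xi_i^a)_t$ if $a\geq1$.

By \eqref{bubble}, $\phi_0$ and $\la_i^{-D}\phi_a$ ($a\geq1$) are smooth
functions of $(\la_i,x-z_i)\in\R^{1+N}\setminus\{0\}$, homogeneous of degrees
$2-N$ and $1-N$ respectively. With \eqref{rough}, this gives
$|\partial_t\phi_a|\lesssim\cD\la_i^{D-l}\rho_i^{1-N}$ in both cases. Next,
$\int|x-z_i|^{1-N}|x-z_j|^{2-N}\lesssim1$ for $j\neq i$, and
$\|\rho_i^{1-N}\|_{L^{2N/(N+4)}}\simeq\la_i^{2-D}$ since $N>6$. Hence
\[
|\lan\partial_t\phi_a,U_i+g\ran|
\lesssim\la_i^{2-l}\cD\Big(\sum_{j\neq i}\la_i^{D-2}\la_j^D
+\|g\|_{\dot H^2}\Big)\lesssim\la_i^{2-l}(\cD^2+\cE),
\]
where we used \eqref{monomial} with $2D-4\geq D-\frac32$, and
Lemma~\ref{lem:coer}. Lemmas~\ref{lem:force} and~\ref{lem:coer} evaluate the
first term on the right of \eqref{identity} with an error of the same size.
Recalling \eqref{kappa}, we obtain \eqref{modzeta} and \eqref{modxi}.
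\end{proof}

\subsection{The bootstrap}\label{sec:boot}

For a small parameter $\delta\in(0,1)$ and large $n$, let
\[
T_n\coloneqq\sup\Big\{T>t_n:[t_n,T]\subset\cT\text{ and }
\int_{t_n}^T\cE\,dt<\delta\Big\}\in(t_n,+\infty].
\]
Implicit constants will not depend on $\delta$ or $n$.

\begin{prop}[Criterion for closing the bootstrap]\label{prop:boot}
If $\delta$ is small and $n$ is large, then on $[t_n,T_n)$ we have
\begin{equation}
\|g\|_{\dot H^1}+\lsec=o_n(1),\qquad|\vec z-\vec z^*|\lesssim\delta.
\label{apriori}
\end{equation}
Suppose in addition that
\begin{equation}
\int_{t_n}^{T_n}\cE\,dt=o_n(1).\label{goal}
\end{equation}
Then $T_n=+\infty$ for large $n$, the resolution \eqref{resolution} holds,
$\lsec(t)\to0$, and every $\la_i(t)$ has a finite limit as $t\to+\infty$.
\end{prop}

\begin{proof}
By \eqref{rough}, \eqref{diss}, and the Cauchy--Schwarz inequality,
$\int_{t_n}^{T_n}|Q_t|dt=o_n(1)$. Since $Q(t_n)\to0$, we get $Q=o_n(1)$, which
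is the first part of \eqref{apriori}. Next,
$|U_i(z_i)|+|\nabla U_i(z_i)|\lesssim\sum_{j\neq i}\la_j^D$, so
Proposition~\ref{prop:mod} implies
\[
|(\zeta_i^2)_t|+|\xi_{i,t}|\lesssim\cD^2+\cE.
\]
Thus $\zeta_i^2$ and $\xi_i$ have total variation $\cO(\delta)$ on $[t_n,T_n)$.
By \eqref{corr} and \eqref{initial}, this gives the second part of
\eqref{apriori}. For small $\delta$ it also gives $\lmax\leq K/2$ and
$|\vec z-\vec z^*|\leq d/2$.

Suppose $T_n<+\infty$. Lemma~\ref{lem:decomp}, applied to $w=u(T_n)$ and
$P'=P(t)$ with $t$ close to $T_n$, shows that $T_n\in\cT$. As $\cT$ is open, we
must have $\int_{t_n}^{T_n}\cE\,dt=\delta$. Under \eqref{goal}, this is
impossible for large $n$. Then $Q$, $\zeta_i^2$, and $\xi_i$ have finite
variation on $[t_n,+\infty)$, so they converge. By \eqref{initial}, $Q\to0$ and
$\xi_i\to z_i^*$, and \eqref{corr} finishes the proof.
\end{proof}

It is convenient to absorb $e_i$ into an integrating factor. On $[t_n,T_n)$, put
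$\hz_i(t)\coloneqq\zeta_i(t)\exp\int_t^{T_n}e_i$. Then
\begin{equation}
\hz_i\simeq\la_i,\qquad
\frac{\hz_{i,t}}{\hz_i}=\kappa_0\iota_i\zeta_i^{D-2}U_i(z_i).\label{hat}
\end{equation}
Once \eqref{goal} is known, we also have $\hz_i=(1+o(1))\la_i$ and
$\zeta_i=(1+o(1))\la_i$.

\section{Proof of Theorem~\ref{thmA}}\label{sec:A}

We may pass to a subsequence, relabel the bubbles, and replace $u$ by $-u$. So
assume that $\iota_1=+1$ and $\la_i(t_n)/\la_1(t_n)\to0$ for $i\neq1$. On
$[t_n,T_n)$, define
\[
S\coloneqq\sum_{i=1}^J\iota_i\hz_i^{1/2},\qquad
\la_-\coloneqq\max\{\la_j:\iota_j=-1\},
\]
with $\la_-=0$ if all signs are positive.

\begin{lem}[Key inequality]
For large $n$, we have
\begin{equation}
S_t\gtrsim\lsec^{D-\frac32}\lmax^D\qquad\text{on }[t_n,T_n).\label{keyA}
\end{equation}
\end{lem}

\begin{proof}
Let $\eta>0$ be a small constant, and consider a time at which
$\la_-\leq\eta\lmax$. Choose $k$ with $\la_k=\lmax$. Then $\iota_k=+1$ and
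$\la_-\leq\lsec$. Since $|W_j(z_i)|\simeq\la_j^D$ for $j\neq i$, we have
\[
U_i(z_i)\gtrsim\lmax^D\quad(i\neq k),\qquad
U_k(z_k)\geq-C\la_-^D\geq-C\lsec^{D-\frac32}(\eta\lmax)^{\frac32}.
\]
By \eqref{hat}, $S_t=\frac{\kappa_0}2\sum_i\hz_i^{1/2}\zeta_i^{D-2}U_i(z_i)$.
Hence \eqref{keyA} holds at this time if $\eta$ is small. Also, $\hz_{j,t}<0$
whenever $\iota_j=-1$.

The condition $\la_-\leq\eta\lmax$ holds at $t_n$. As long as it persists, these
two monotonicities give
\[
\la_-(t)\lesssim\la_-(t_n),\qquad
\lmax(t)^{1/2}\gtrsim S(t)\geq S(t_n)\simeq\la_1(t_n)^{1/2}.
\]
So $\la_-/\lmax=o_n(1)$, and by continuity the condition holds on all of
$[t_n,T_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
\uline{Step 1: Closing the bootstrap}. By \eqref{hat}, \eqref{keyA}, and
\eqref{apriori},
\[
|(\hz_i^2)_t|\lesssim\lsec^D\lmax^D\lesssim\lsec^{3/2}S_t=o_n(1)\,S_t.
\]
As $S$ is bounded, each $\hz_i^2$ varies by $o_n(1)$ on $[t_n,T_n)$. The fourth
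root is uniformly continuous, so $S$ itself varies by $o_n(1)$. Since
$\cE\lesssim S_t$, this proves \eqref{goal}, and Proposition~\ref{prop:boot}
gives \eqref{resolution}.

\uline{Step 2: Signs and rates}. Fix a large $n$. Then
$\lmax(t)\gtrsim S(t_n)^2>0$ for all $t\geq t_n$. All scales converge,
$\lsec\to0$, and $\la_1=\lmax$ along our sequence of times. Hence
$\la_1\to\la^*\in(0,\infty)$ and $\la_i\to0$ for $i\neq1$. For these $i$,
\eqref{hat} becomes
\[
(\hz_i^{2-D})_t=-(D-2)\kappa_0\iota_iW_{\la^*,z_1^*}(z_i^*)+o(1).
\]
The function $\hz_i^{2-D}$ stays positive, so $\iota_i=-1$. Integration gives
\eqref{rateA}.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{sec:B}

In this section $u$ is as in Theorem~\ref{thmB}, and the configuration is as in
either of its two items.

\subsection{Basic observations}

Since $\la_{\max,n}\lesssim\la_{\mathrm{max2},n}\to0$, we have
$u(t_n)\rightharpoonup0$ in $\dot H^1$. It follows that for some $\delta_1>0$,
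\[
t\in\cT,\quad t^{-1}+\|g\|_{\dot H^1}+\lsec+|\vec z-\vec z^*|\leq\delta_1
\quad\Longrightarrow\quad\lsec\geq\delta_1\lmax.
\]
Otherwise Theorem~\ref{thmA} would apply along another sequence of times, and
$u(t)$ would converge weakly to a nonzero bubble. From now on, constants may
depend on $\delta_1$, and we take $\delta\ll\delta_1$. Let $r=|\vec\zeta|$ and
$\theta=\vec\zeta/r$. By \eqref{apriori} and \eqref{corr}, on $[t_n,T_n)$ we have
\[
r=o_n(1),\qquad\cE\simeq r^{2D},\qquad
\theta\in\Sigma\coloneqq\{\theta\in[0,1]^J:|\theta|=1,\
\theta_{\mathrm{max2}}\geq\tfrac12\delta_1\theta_{\max}\}.
\]
For $j\neq i$, the expansion
$W_j(x)=\iota_j\kappa_\infty\la_j^D|x-z_j|^{2-N}+\cO(\la_j^{D+2})$ holds in
$C^1(B_i)$. Proposition~\ref{prop:mod} therefore takes the form
\begin{align}
\zeta_{i,t}&=\zeta_i^{D-1}(A[\vec z]\vec\la^D)_i
+\cO\big(\zeta_i(\cD^2+\cE)\big),\label{odezeta}\\
\xi_{i,t}&=\kappa\,v_i(\vec\la^D,\vec z)+\cO\big(r(\cD^2+\cE)\big).\label{odexi}
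\end{align}

To describe the gradient structure, we introduce
\[
G(\theta,\vec z)=\lan\theta^D,A[\vec z]\theta^D\ran,\qquad
X_i(\theta,\vec z)=\theta_i^{D-1}(A[\vec z]\theta^D)_i,\qquad Y=X-G\theta.
\]
Then $\nabla_\theta G=2DX$ and $\lan X,\theta\ran=G$. On the unit sphere, $Y$ is
thus the tangential part of $X$, so $\lan X,Y\ran=|Y|^2$ and $|X|^2=G^2+|Y|^2$.

\begin{lem}[Zeros of $X$]\label{lem:zeros}
If the configuration is totally non-degenerate, then $X(\cdot,\vec z^*)$ has no
zero in $\Sigma$. If it is minimally degenerate, then the following hold.
\begin{itemize}
\item $\ker A^*\cap[0,\infty)^J$ is the ray through a unit vector
$\vec\fc\in(0,\infty)^J$.
\item $X(\cdot,\vec z^*)$ can vanish in $\Sigma$ only at
$\theta^*\coloneqq\vec\fc^{\,1/D}/|\vec\fc^{\,1/D}|$.
\item For $\vec c$ near $\vec\fc$ and $\vec y=\vec z-\vec z^*$ small,
\begin{equation}
\lan\vec\fc,A[\vec z]\vec c\ran=4D\lan\vec v^*,\vec y\ran
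+\cO\big(|\vec y|^2+|\vec y||\vec c-\vec\fc|\big).\label{taylor}
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
If $\theta\in\Sigma$ is a zero, then its support has at least two elements, and
$(A^*\theta^D)_i=0$ for $i$ in the support. So the support is a degenerate
sub-configuration. This proves the first assertion. In the minimally degenerate
case it shows $A^*\theta^D=0$, so the second bullet follows from the first.

No column of $A^*$ vanishes. Hence the support of a nonzero
$\vec c\in\ker A^*\cap[0,\infty)^J$ has at least two elements, and by minimality
all entries of $\vec c$ are positive. Let $\vec c\,'$ be another such vector and
$s=\min_ic_i/c_i'$. Then $\vec c-s\vec c\,'$ is a nonnegative kernel element with
a zero entry, so it vanishes. This is the first bullet.

Finally, $\lan\vec\fc,A[\vec z]\vec c\ran=\lan\vec\fc,(A[\vec z]-A^*)\vec c\ran$
as $A^*$ is symmetric, and
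$\nabla_{z_i}\lan\vec\fc,A[\vec z]\vec\fc\ran=4Dv_i(\vec\fc,\vec z)$. Taylor's
formula gives \eqref{taylor}.
\end{proof}

\subsection{Closing the bootstrap}

\begin{lem}[Key inequality]
We have
\begin{equation}
\int_{t_n}^{T_n}|X(\theta,\vec z)|^2r^{2D}dt=o_n(1).\label{keyB}
\end{equation}
\end{lem}

\begin{proof}
Since $\vec\la=r(\theta+o_n(1))$, \eqref{odezeta} reads
$\vec\zeta_t=r^{2D-1}(X+o_n(1))+\cO(r\cD^2)$. In polar coordinates,
\[
\frac{r_t}r=r^{2D-2}(G+o_n(1))+\cO(\cD^2),\qquad
\theta_t=r^{2D-2}(Y+o_n(1))+\cO(\cD^2),
\]
with $G,X,Y$ evaluated at $(\theta,\vec z)$. Moreover, $\vec\xi=\vec z+o_n(1)$
and $|\vec\xi_t|\lesssim r^{2D}+\cD^2$. Therefore
\[
\frac d{dt}\big(r^2G(\theta,\vec\xi)\big)
=r^{2D}\big(2G^2+2D|Y|^2+o_n(1)\big)+\cO(\cD^2).
\]
Integrate this, using $r=o_n(1)$, $\int_{t_n}^{T_n}r^{2D}dt\lesssim\delta$, and
\eqref{diss}.
\end{proof}

\begin{prop}
If $\delta$ is small enough, then \eqref{goal} holds.
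\end{prop}

\begin{proof}
Let $\sigma(t)=\int_{t_n}^tr^{2D}\lesssim\delta$. We must show
$\sigma(T_n)=o_n(1)$.

\uline{Totally non-degenerate case}. By Lemma~\ref{lem:zeros}, the compactness of
$\Sigma$, and \eqref{apriori}, we have $|X(\theta,\vec z)|\gtrsim1$ for small
$\delta$. So \eqref{keyB} is the claim.

\uline{Minimally degenerate case}. The point is that the motion of the centers
destroys the degeneracy. Let $\eta>0$ be small, and take $\delta\leq\eta$ small
depending on $\eta$. Call a time \emph{good} if $|\theta-\theta^*|<\eta$. At all
other times $|X(\theta,\vec z)|\geq c_\eta>0$, by compactness again. By
\eqref{keyB}, these times contribute $o_n(1)$ to $\sigma$.

Write $(\theta^*)^D=\beta\vec\fc$ with $\beta>0$. By \eqref{odexi}, we have
$\vec\xi_t=\kappa\beta^2(\vec v^*+\cO(\eta))r^{2D}+\cO(\cD^2)$ at good times, and
$|\vec\xi_t|\lesssim r^{2D}+\cD^2$ at all times. Integrating from $t_n$, we find
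\[
\vec z-\vec z^*=\kappa\beta^2(\vec v^*+\cO(\eta))\sigma+o_n(1)
\qquad\text{on }[t_n,T_n).
\]
At a good time every $\theta_i$ is bounded below. As $\vec v^*\neq0$ and $\eta$
is small, \eqref{taylor} with $\vec c=\theta^D/\beta$ yields
\[
|X(\theta,\vec z)|\gtrsim|\lan\vec\fc,A[\vec z]\theta^D\ran|\geq c\,\sigma-o_n(1)
\]
for some $c>0$. Inserting this into \eqref{keyB}, we conclude that
\[
\tfrac13\sigma(T_n)^3=\int_{t_n}^{T_n}\sigma^2r^{2D}dt
\lesssim\int_{t_n}^{T_n}|X(\theta,\vec z)|^2r^{2D}dt+o_n(1)=o_n(1).\qedhere
\]
\end{proof}

By Proposition~\ref{prop:boot}, the resolution \eqref{resolution} holds,
$\cD^2+\cE$ is integrable near $t=+\infty$, and $\lmax\simeq\lsec\to0$.

\subsection{Dynamics of the scales}\label{sec:rates}

From now on, $r$ and $\theta$ denote the polar coordinates of
$(\hz_1,\dots,\hz_J)$, and $G,X,Y$ are evaluated at $\vec z^*$. We still have
$\theta\in\Sigma$ for large $t$, and \eqref{hat} becomes
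\begin{equation}
\hz_{i,t}=\hz_i^{D-1}r^D\big((A^*\theta^D)_i+o(1)\big).\label{final}
\end{equation}

\begin{lem}[Angular dynamics]\label{lem:angle}
As $t\to+\infty$, $Y(\theta)\to0$ and $G(\theta)\to\gamma$ for some
$\gamma\leq0$.
\end{lem}

\begin{proof}
In the time variable $s$ given by $ds=r^{2D-2}dt$, \eqref{final} implies
\begin{equation}
(\log r)_s=G(\theta)+o(1),\qquad\theta_s=Y(\theta)+o(1),\qquad
(G(\theta))_s=2D|Y(\theta)|^2+o(1).\label{polar}
\end{equation}
Since $r\to0$ and $G$ is bounded, $s\to+\infty$ as $t\to+\infty$.

The set $\{\theta\in[0,1]^J:|\theta|=1\}$ is a finite union of open faces, on
each of which $G$ is smooth. A zero of $Y$ is a critical point of the restriction
of $G$ to its face. By Sard's theorem, for almost every $\ell\in\R$, $Y$ has no
zero on the compact set $\Sigma\cap\{G=\ell\}$. By \eqref{polar}, $G(\theta)$ can
cross such a level only upwards once $s$ is large. So no such $\ell$ lies
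strictly between the lower and upper limits of $G(\theta)$, and $G(\theta)$ has a
limit $\gamma$. It follows that $\int_s^{s+1}|Y(\theta)|^2\to0$. As $Y(\theta)$
is Lipschitz in $s$, it tends to zero. Finally, $\gamma>0$ would contradict
$r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
\uline{Step 1: The case \mbox{$\gamma<0$}}. Recall that $2D-2=N-4$. By
\eqref{polar}, $(r^{2-2D})_t\to(N-4)|\gamma|$. Hence
$t^{1/(N-4)}r\to r_0$, where $r_0^{2D-2}\gamma=-\frac1{N-4}$. Next,
\eqref{final} gives $|(\hz_i^{2-D})_t|\lesssim r^D\lesssim t^{-D/(N-4)}$, and so
$\hz_i^{2-D}\lesssim t^{(D-2)/(N-4)}$. Thus $\la_i\simeq t^{-1/(N-4)}$ for every
$i$.

The curve $t^{1/(N-4)}\vec\la(t)$ therefore stays in a compact subset of
$(0,\infty)^J$. Its set of limit points is non-empty, compact, and connected, and
the curve converges to that set. By Lemma~\ref{lem:angle}, each limit point is
$\vec\mu=r_0\theta$ with $X(\theta)=\gamma\theta$. By homogeneity,
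$X(\vec\mu)=-\vec\mu/(N-4)$, which says that $\vec\mu$ belongs to
\eqref{limitset}. All conclusions of the first item thus hold when $\gamma<0$.

\uline{Step 2: The sign of \mbox{$\gamma$}}. If $\gamma=0$, then every limit
point of $\theta$ is a zero of $X=Y+G\theta$ in $\Sigma$. For a totally
non-degenerate configuration, Lemma~\ref{lem:zeros} excludes this, and the first
item is proved.

Now let the configuration be minimally degenerate. Then \eqref{limitset} is
empty, since any of its points would satisfy
$0=\lan\vec\fc,A^*\vec\mu^D\ran<0$. By Step~1, $\gamma=0$. By
Lemma~\ref{lem:zeros}, $\theta\to\theta^*$.

\uline{Step 3: The degenerate rate}. Let $M=\sum_i\fc_i^{2/D}$, and define
$\nu(t)>0$ by
\[
M\nu^{2-D}=\sum_i\fc_i\zeta_i^{2-D}.
\]
Since $\theta\to\theta^*$, we have $\la_i=(\fc_i^{1/D}+o(1))\nu$. Put
$\vec y=\vec z-\vec z^*$ and $h=\cD^2+\cE$. Multiply \eqref{odezeta} by
$\fc_i\zeta_i^{1-D}\nu^D$, sum over $i$, and apply \eqref{taylor}. Together with
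\eqref{odexi}, this gives
\begin{align}
M\nu\nu_t&=\big(4D\lan\vec v^*,\vec y\ran+o(|\vec y|)\big)\nu^{2D}+\cO(\nu^2h),
\label{nu}\\
\vec\xi_t&=\kappa(\vec v^*+o(1))\nu^{2D}+\cO(\nu h).\label{xi}
\end{align}
The functions $\tau(t)=\int_t^\infty\nu^{2D}$ and
$\bar\nu(t)=\sup_{t'\geq t}\nu(t')$ are finite and nonincreasing. We integrate
\eqref{xi} from $+\infty$. As $h$ is integrable and $\vec\xi-\vec z=o(\nu)$ by
\eqref{corr},
\[
\vec y=-\kappa\vec v^*\tau+o(\tau+\bar\nu).
\]
Substitute this into \eqref{nu} and integrate from $+\infty$ once more. Since
$\int_t^\infty\tau\nu^{2D}=\frac12\tau^2$ and $B^2=4D\kappa|\vec v^*|^2/M$, we
get
\[
\nu^2=B^2\tau^2+o(\tau^2+\bar\nu^2).
\]
Taking the supremum over later times gives $\bar\nu\lesssim\tau$. Hence
$\nu=(1+o(1))B\tau$. From $\tau_t=-\nu^{2D}$ we now obtain
$((B\tau)^{1-2D})_t\to(2D-1)B$. As $2D-1=N-3$,
\[
\nu=(1+o(1))\big((N-3)Bt\big)^{-\frac1{N-3}},
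\]
which is \eqref{rateC}.
\end{proof}

\end{document}
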